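\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mnthm}{Main Theorem}

\newcommand\fb{{\mathfrak b}}
\newcommand\fc{{\mathfrak c}}
\newcommand\ff{{\mathfrak f}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Stab{\operatorname{Stab}}

\title{Ping Pong on Products of CAT(0) Cube Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ act essentially and non-elementarily on a finite dimensional CAT(0) cube complex. The complex may be reducible and the action need not be proper. Suppose that each of the subgroups $A_1,\ldots,A_n$ acts properly and inessentially on some irreducible factor, and topologically freely on the boundary of that factor. We find $g\in G$ of infinite order with $\langle A_i,g\rangle\cong A_i*\langle g\rangle$ for all $i$, and we prove a converse. This extends a theorem of Kar and Sageev. A cocompact lattice in a product of two trees shows that properness on a factor cannot be weakened to properness on the whole complex. We then determine exactly which groups acting properly on finite dimensional CAT(0) cube complexes have property $P_{naive}$, and which are $C^*$-simple.
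\end{abstract}

\maketitle

\section{Introduction}

Call an element $g$ of a group $G$ a (ping pong) \emph{partner} of a subgroup $A$ if $g$ has infinite order and the natural map $A*\langle g\rangle\to G$ is injective. This paper is about finding a common partner for several subgroups of a group acting on a finite dimensional CAT(0) cube complex $X$.

An action on $X$ is \emph{essential} if an orbit reaches arbitrarily deep into every halfspace, and \emph{inessential} if the orbit of some vertex misses some halfspace. It is \emph{non-elementary} if there is no finite orbit in $X$ or in its visual boundary. We call it \emph{proper} if vertex stabilizers are finite; $X$ is never assumed to be locally finite.

Kar and Sageev \cite{KS} considered a group $G$ with no non-trivial finite normal subgroup, acting properly, essentially and without a fixed point at infinity on an irreducible non-Euclidean complex. Such an action is non-elementary. They proved that $A_1,\ldots,A_n$ have a common partner whenever a single halfspace is missed by all the orbits $A_iv$ of some vertex $v$. We dispense with irreducibility, with properness of $G$, and with the single halfspace. For an irreducible complex $Y$, let $S(Y)$ be the boundary built in \cite{KS} from strongly separated ultrafilters. A group acts \emph{topologically freely} on $S(Y)$ if no non-trivial element fixes a non-empty open set pointwise.

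\begin{mnthm}
Let $G$ act essentially and non-elementarily on a finite dimensional CAT(0) cube complex $X$. Let $A_1,\ldots,A_n$ be subgroups of $G$ and, for each $i$, let $Y_i$ be an irreducible factor of $X$ preserved by $A_i$. The following are equivalent.
\begin{enumerate}
\item Each $A_i$ acts properly and inessentially on $Y_i$, and topologically freely on $S(Y_i)$.
\item For every halfspace $\fh$ of $X$, the $A_i$ have a common partner $g$ which maps the complement of $\fh$ into $\fh$, and such that each $\langle A_i,g\rangle$ preserves $Y_i$ and acts on it properly and inessentially.
\end{enumerate}
\end{mnthm}

Topological freeness follows from properness if $A_i$ is torsion-free (Lemma \ref{boundary}). It is also automatic in the setting of Kar and Sageev \cite[Lemma 18]{KS}, so their theorem is a special case. Subgroups which permute the factors are treated in Proposition \ref{criterion}.

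Partners for infinite index quasiconvex subgroups of hyperbolic groups go back to Arzhantseva \cite{Ar}. Since \cite{KS}, Abbott and Dahmani \cite{AD} have found common partners for elliptic subgroups in acylindrical actions on hyperbolic spaces, and Han, Yang and Zou \cite{HYZ} have formed free products of subgroups with proper limit set in proper actions with a contracting element. Those results concern acylindrically hyperbolic groups, so they do not apply to lattices in products of trees, for example.

The main tool is Proposition \ref{skewer}, which skewers halfspaces in all factors at once. Caprace and Sageev \cite{CS} found elements acting as rank one isometries on every factor in the case of lattices, and Fern\'os, L\'ecureux and Math\'eus \cite{FLM} did so for non-elementary actions by means of random walks. We need control over the position of such elements, and obtain it by a short counting argument.

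One would like to assume only that $G$ is proper on $X$ and that the $A_i$ are inessential on the factors. The subgroup $\Z\times\Z$ of $F_2\times F_2$ shows that some faithfulness is needed, but even that is not enough.

\begin{theorem}\label{example}
There is a torsion-free group $G$ acting freely and cocompactly on a product $T_1\times T_2$ of locally finite regular trees, faithfully on each tree and topologically freely on the boundary of each, with the following property. Some subgroup $A$ acts cocompactly on a convex subcomplex, acts inessentially on both trees, and has no partner in $G$.
\end{theorem}

We do not know whether a subgroup of such a lattice which is proper on neither tree can ever have a partner. For arithmetic lattices this is related to the Greenberg--Shalom hypothesis; see \cite{BFMV}.

\subsection*{An application: property $P_{naive}$}
Following Bekka, Cowling and de la Harpe \cite{BCH}, a group has \emph{property $P_{naive}$} if any finitely many cyclic subgroups have a common partner. We characterize this property for all proper actions, with no assumption of cocompactness, essentiality or absence of fixed points at infinity.

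\begin{definition}
A finite subgroup $A\le G$ is \emph{obstructed} if there are subgroups $L_1,\ldots,L_r$ of $G$, each having finitely many conjugates and each meeting $A$ non-trivially, whose intersection is amenable.
\end{definition}

\begin{theorem}\label{naive}
Let $G\neq1$ act properly on a finite dimensional CAT(0) cube complex. Finitely many non-trivial finite subgroups of $G$ have a common partner if and only if none of them is obstructed. Moreover, $G$ has property $P_{naive}$ if and only if
\begin{enumerate}
\item[(a)] no finite cyclic subgroup is obstructed, and
\item[(b)] for every finite set $F$ of elements of infinite order there is $g\in G$ such that $\langle a^k,ga^kg^{-1}\rangle$ is non-amenable for all $a\in F$ and $k\ge1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{fg}
Suppose in addition that $G$ is finitely generated and has no infinite locally finite subgroup, as is the case for cocompact actions. Then $G$ has property $P_{naive}$ if and only if its amenable radical is trivial and no finite cyclic subgroup is obstructed.
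\end{corollary}

Neither (a) nor (b) follows from triviality of the amenable radical. In $\mathrm{PSL}_2(\Z)\times\mathrm{PSL}_2(\Z)$, let $a=(s,t)$ with $s$ of order $2$ and $t$ of order $3$. Then $a^3$ commutes with every conjugate of $a^2$, so $\langle a\rangle$ has no partner. Thus the assertions about $P_{naive}$ for reducible complexes in \cite[Corollaries 3, 4 and Theorem 20]{KS} need (a) as an additional hypothesis. The same obstruction was pointed out for reductive algebraic groups by Janssens, Temmerman and Thilmany \cite{JTT}. As for (b), let $a$ permute a basis of $F_\infty$ in finite cycles of unbounded length. The group $F_\infty\rtimes\langle a\rangle$ acts freely on the product of a tree and a line and has trivial amenable radical, yet each of its elements commutes with a non-trivial power of $a$.

The same methods remove the assumption on locally finite subgroups from \cite[Proposition 5]{KS}.

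\begin{corollary}\label{cstar}
A group acting properly on a finite dimensional CAT(0) cube complex is $C^*$-simple if and only if its amenable radical is trivial.
\end{corollary}

\section{Preliminaries}

All cube complexes are CAT(0) and finite dimensional. Background can be found in \cite{CS,KS}.

\subsection{Halfspaces}
The Roller compactification $\overline X$ is the compact space of ultrafilters on the halfspaces of $X$; the vertices are dense in it. We identify a halfspace $\fh$ with the clopen set of ultrafilters that choose it, and write $\fh^*$ for its complement and $\hat\fh$ for its hyperplane. A hyperplane \emph{lies in} $\fh$ if all its dual edges have both ends in $\fh$. In that case $\fh^*$ is contained in one side of it. Halfspaces $\fk\subsetneq\fh$ are \emph{strongly separated} if no hyperplane crosses both $\hat\fh$ and $\hat\fk$. Every hyperplane dual to an edge of $\fk$ then lies in $\fh$.

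A group with bounded orbits stabilizes a cube, and an automorphism $g$ with $g\fh\subsetneq\fh$ has unbounded orbits.

\subsection{Products and flipping}
The complex $X$ splits canonically as a product $X_1\times\cdots\times X_m$ of irreducible complexes, which are permuted by automorphisms. We have $\overline X=\prod\overline X_j$, and the halfspaces of $X$ are those of the factors. If $G$ acts essentially and non-elementarily on $X$, then a finite index subgroup preserving the factors acts in the same way on each of them. The next lemma comes from \cite[Flipping Lemma, Proposition 5.1 and \S7]{CS}; compare \cite[\S2]{KS}.

\begin{lemma}\label{CS}
Let a group $H$ act essentially and non-elementarily on an irreducible complex $Y$, and let $\fh$ be a halfspace. Then some $g\in H$ satisfies $g\fh^*\subset\fh$. Moreover, $\fh$ contains a halfspace strongly separated from it, and $\fh$ contains two disjoint halfspaces.
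\end{lemma}

The hypotheses on the action enter the proof of the Main Theorem only through this lemma.

\subsection{The boundary $S(Y)$}
Let $Y$ be as in Lemma \ref{CS}. An ultrafilter is \emph{strongly separated} if it chooses an infinite descending sequence of halfspaces in which consecutive terms are strongly separated. The closure of the set of these in $\overline Y$ is $S(Y)$. Put $\partial\fh=\fh\cap S(Y)$. To \emph{fix} a set will always mean to fix it pointwise.

\begin{lemma}\label{boundary}
\leavevmode
\begin{enumerate}
\item[(a)] Every halfspace contains infinitely many strongly separated ultrafilters. The halfspaces containing such an ultrafilter form a neighbourhood basis for it in $\overline Y$.
\item[(b)] The automorphisms fixing a given non-empty open subset of $S(Y)$ have a common fixed vertex.
\item[(c)] Let $a$ be an automorphism. Every halfspace $\fh$ contains a halfspace $\fk$ such that either $a$ fixes $\partial\fk$ or $a\fk\cap\fk=\emptyset$.
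\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{CS} and from \cite[Lemma 12 and the proof of Lemma 14]{KS}. Part (b) holds because the median of three distinct strongly separated ultrafilters is a vertex \cite[Lemma 13]{KS}. If $a$ does not fix $\partial\fh$, then it moves a strongly separated ultrafilter in $\fh$, and (c) follows from (a).
\end{proof}

\subsection{Ping pong}
A non-empty set $K$ is \emph{wandering} for a group $A$ if $aK\cap K=\emptyset$ whenever $1\ne a\in A$.

\begin{lemma}\label{pingpong}
Let $\langle A,g\rangle$ act on a set $W$, and let $K\subset W$ be wandering for $A$. Suppose that $M,N,P\subset K$ are non-empty and pairwise disjoint, and that $g(W\setminus M)\subset N$. Then $g$ is a partner of $A$, and $P$ is wandering for $\langle A,g\rangle$.
\end{lemma}

\begin{proof}
Since also $g^{-1}(W\setminus N)\subset M$, every $g^k$ with $k\ne0$ maps $W\setminus(M\cup N)$ into $M\cup N$. By induction, a non-empty reduced word maps $P$ into $M\cup N$ if its leftmost letter is a power of $g$, and into $W\setminus K$ otherwise.
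\end{proof}

\section{Irreducible complexes}

Throughout this section $Y$ is as in Lemma \ref{CS}. We show that wandering halfspaces occur everywhere in $Y$. This is what makes a common halfspace unnecessary.

\begin{lemma}\label{depth}
Let $\fh$ be a halfspace, $v$ a vertex and $\mathcal F$ a finite set of hyperplanes. There is a halfspace $\fh'\subset\fh$ such that, for every automorphism $g$ with $gv\in\fh'$, all the hyperplanes of $g\mathcal F$ lie in $\fh$.
\end{lemma}

\begin{proof}
Choose $r$ so that the combinatorial $r$-ball about $v$ contains an edge dual to each member of $\mathcal F$. Take halfspaces $\fh\supsetneq\fh_0\supsetneq\cdots\supsetneq\fh_r=\fh'$ with $\fh$ and $\fh_0$ strongly separated. If $gv\in\fh'$, then the $r$-ball about $gv$ is contained in $\fh_0$. So each member of $g\mathcal F$ is dual to an edge of $\fh_0$, and lies in $\fh$.
\end{proof}

\begin{proposition}\label{wander}
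Let $A$ act properly and inessentially on $Y$ and topologically freely on $S(Y)$. Then every halfspace $\fh$ contains a halfspace which is wandering for $A$.
\end{proposition}

\begin{proof}
Some orbit $Av$ misses a halfspace, and hence misses two disjoint halfspaces $\fp,\fq$. Apply Lemma \ref{depth} with $\mathcal F=\{\hat\fp,\hat\fq\}$. Either $\fh'$ misses $Av$, or there is $a\in A$ such that $a\hat\fp$ and $a\hat\fq$ lie in $\fh$. In the second case $\fh^*$ is contained in or disjoint from each of $a\fp,a\fq$, and it is not contained in both. So one of them is a halfspace inside $\fh$ which misses $Av$. In either case we may shrink $\fh$ and assume that it misses $Av$.

The rest is the argument of \cite[Proposition 19]{KS}. Let $C\subset\fh^*$ be the combinatorial convex hull of $Av$, and let $\fk\subset\fh$ be strongly separated from $\fh$. No hyperplane is dual both to an edge of $C$ and to an edge of $\fk$. Hence the nearest point projection to $C$ takes all vertices of $\fk$ to one vertex $w$. This projection is $A$-equivariant, so $a\fk\cap\fk=\emptyset$ unless $a$ belongs to the finite group $\Stab_A(w)$. Now shrink $\fk$ using Lemma \ref{boundary}(c), once for each non-trivial element of $\Stab_A(w)$.
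\end{proof}

\section{Reducible complexes}\label{reducible}

Let $G$ act essentially and non-elementarily on $X=X_1\times\cdots\times X_m$. Let $G_0$ be a finite index normal subgroup preserving each factor, and put $S_j=S(X_j)$.

\subsection{The limit set}
Halfspaces in different factors cannot always be skewered together, as the diagonal action of a free group on two copies of a tree shows. We begin by singling out the ones that can.

Fix a vertex $o=(o_j)$ and a minimal non-empty closed $G_0$-invariant subset $\Lambda$ of $\overline{G_0o}\subset\overline X$. Let $\pi_j\colon\Lambda\to\overline X_j$ be the projection. By flipping, $\pi_j(\Lambda)$ meets every halfspace, so it contains $S_j$ by Lemma \ref{boundary}(a). By minimality, $\pi_j(\Lambda)=S_j$.

A \emph{box} is a product $B=\fb_1\times\cdots\times\fb_m$ of halfspaces $\fb_j$ of $X_j$, called its \emph{sides}. The sides of a box are always denoted by the corresponding gothic letter. A box is \emph{admissible} if it meets $\Lambda$. Two boxes are \emph{apart} if their $j$-th sides are disjoint for every $j$.

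\begin{lemma}\label{boxes}
Let $V\subset\overline X$ be an open set meeting $\Lambda$, for instance a halfspace.
\begin{enumerate}
\item[(a)] Each $\pi_j(V\cap\Lambda)$ has non-empty interior in $S_j$.
\item[(b)] $V$ contains an admissible box $B$ with $\partial\fb_j\subset\pi_j(V\cap\Lambda)$ for all $j$.
\item[(c)] Let $B$ be an admissible box and $\mathcal D$ a set of halfspaces of $X_j$, such that every halfspace inside $\fb_j$ contains a member of $\mathcal D$. Then $\fb_j$ can be shrunk to a member of $\mathcal D$ so that the box stays admissible.
\item[(d)] Any finite list of admissible boxes, with repetitions allowed, can be shrunk to a list of admissible boxes which are pairwise apart.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a non-empty clopen subset $C$ of $\Lambda$ inside $V$. By minimality, finitely many $G_0$-translates of $C$ cover $\Lambda$. So finitely many translates of the closed set $\pi_j(C)$ cover $S_j$, which gives (a).

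Suppose now that $V=\prod V_j$ is a product of open sets. By (a) and Lemma \ref{boundary}(a), there is a halfspace $\fh\subset V_j$ with $\partial\fh\subset\pi_j(V\cap\Lambda)$. If we replace $V_j$ by any halfspace inside $\fh$, the product still meets $\Lambda$. This proves (c). For (b), pass to a product contained in $V$ and make such a replacement for each $j$ in turn.

For (d), let $V,V'$ be products of open sets meeting $\Lambda$. By (a), we can pick distinct points in $\pi_j(V\cap\Lambda)$ and $\pi_j(V'\cap\Lambda)$. Intersect $V_j$ and $V_j'$ with the appropriate sides of a hyperplane separating these points. Repeat for every $j$ and every pair in the list, and then apply (b).
\end{proof}

In the next proof, the device of correcting a product by an element of a fixed finite set is in the spirit of Abels, Margulis and Soifer \cite{AMS}.

\begin{proposition}\label{skewer}
For any admissible boxes $M$ and $N$, there is $g\in G_0$ with $g\fm_j^*\subset\fn_j$ for all $j$.
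\end{proposition}

We say that such an element \emph{links} $M$ to $N$. It maps every box apart from $M$ into $N$.

\begin{proof}
Let $q=2m+1$. In each $X_j$ choose pairwise disjoint halfspaces $\fh_{j,1},\ldots,\fh_{j,q}$, and choose $s_{j,l}\in G_0$ with $s_{j,l}\fh_{j,l}^*\subset\fh_{j,l}$. Consider the $q^m$ words
\[t=s_{1,l_1}s_{2,l_2}\cdots s_{m,l_m}.\]
Let $E\subset G_0$ consist of the identity, the subwords of these words, and their inverses. Put $\mathcal F_j=\{e\hat\fh_{j,l}: e\in E,\ 1\le l\le q\}$.

By Lemmas \ref{depth} and \ref{boxes}(c), there is an admissible box $N'\subset N$ such that, whenever $x\in G_0$ and $xo\in N'$, the hyperplanes of $x\mathcal F_j$ lie in $\fn_j$ for all $j$. Such an $x$ exists because $\Lambda\subset\overline{G_0o}$. Then $\fq_j=x^{-1}\fn_j^*$ is contained in one side of each hyperplane of $\mathcal F_j$. In the same way, there is $y\in G_0$ such that the halfspaces $\fp_j=y^{-1}\fm_j^*$ have this property.

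Fix $j$ and all indices $l_i$ with $i\ne j$, and write $t=e\,s_{j,l}\,e'$. Each of $e'\fp_j$ and $e^{-1}\fq_j$ is contained in one side of every $\hat\fh_{j,l}$, and is contained in $\fh_{j,l}$ for at most one $l$. So for all but at most two values of $l$, both are contained in $\fh_{j,l}^*$. For those values $s_{j,l}e'\fp_j\subset\fh_{j,l}$ is disjoint from $e^{-1}\fq_j$, which says that $t\fp_j\cap\fq_j=\emptyset$.

The proportion of words which fail for some $j$ is therefore at most $2m/q<1$. Choose $t$ with $t\fp_j\cap\fq_j=\emptyset$ for all $j$, and put $g=xty^{-1}$. Then $g\fm_j^*=xt\fp_j$ is disjoint from $x\fq_j=\fn_j^*$.
\end{proof}

\begin{corollary}\label{cover}
Let $B$ be an admissible box. There are $g_0,\ldots,g_{2m}\in G_0$ such that any two points of $\overline X$ lie in a common $g_lB$. Moreover, $\Lambda$ is $G$-invariant.
\end{corollary}

\begin{proof}
Take pairwise apart admissible boxes $N_0,\ldots,N_{2m}$, and let $g_l$ link $B$ to $N_l$. Two points have $2m$ coordinates between them, so for some $l$ no coordinate lies in the corresponding side of $N_l$. Both points then lie in $g_lB$. By Lemma \ref{boxes}(b), it follows that the closure of every $G_0$-orbit in $\overline X$ contains $\Lambda$. Thus $\Lambda$ is the only minimal set of the normal subgroup $G_0$.
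\end{proof}

\begin{proof}[Proof of the Main Theorem]
Assume (1). By Proposition \ref{wander} and Lemma \ref{boxes}, the halfspace $\fh$ contains an admissible box $K$ whose side in $Y_i$ is wandering for $A_i$, for every $i$. Choose pairwise apart admissible boxes $M,N,P\subset K$, and let $g\in G_0$ link $M$ to $N$. Then $g\fh^*\subset\fh$.

Fix $i$, and let $\fk,\fm,\fn,\fp$ be the sides of these boxes in $Y_i$. By Lemma \ref{pingpong}, $g$ is a partner of $A_i$ and $\fp$ is wandering for $H=\langle A_i,g\rangle$. The $H$-orbit of a vertex of $\fp$ meets $\fp$ only once, and $\fp$ contains two disjoint halfspaces. So $H$ is inessential on $Y_i$.

An element of $H$ which is not conjugate into $A_i$ is conjugate either to a non-trivial power of $g$ or to a reduced word $w=g^{k_1}a_1\cdots g^{k_r}a_r$. Since $g\fm^*\subsetneq\fm^*$ and $w\fk\subset\fm\cup\fn\subsetneq\fk$, it has unbounded orbits in $Y_i$. Hence every element of a vertex stabilizer $Q\le H$ is conjugate into $A_i$. In the Bass--Serre tree of a free product, two non-trivial elements fixing different vertices have a hyperbolic product. So $Q$ itself is conjugate into $A_i$, and is finite. This proves (2).

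Assume (2). Properness and inessentiality pass to subgroups. Suppose that $1\ne a\in A_i$ fixes $\partial\fh$ for some halfspace $\fh$ of $Y_i$, and take $g$ as in (2). Then $gag^{-1}$ fixes $\partial\fh^*$, so $[a,gag^{-1}]$ acts trivially on $S(Y_i)$ and fixes a vertex by Lemma \ref{boundary}(b). But this commutator has infinite order in $A_i*\langle g\rangle$, contradicting properness.
\end{proof}

\subsection{Subgroups that permute the factors}
Different factors may carry the same boundary action, and we have to allow for this. Let $E_j$ be the group of all elements of $G$ that permute the fibres of $\pi_j\colon\Lambda\to S_j$. It contains $G_0$ and acts on $S_j$ by homeomorphisms, extending the action of $G_0$.

\begin{lemma}\label{agree}
Let $a,b\in G$. If $\pi_j\circ a=\pi_j\circ b$ on a non-empty open subset of $\Lambda$, then $ab^{-1}$ belongs to $E_j$ and fixes a non-empty open subset of $S_j$.
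\end{lemma}

\begin{proof}
Put $c=ab^{-1}$, so that $\pi_j\circ c=\pi_j$ on a non-empty open set $U$. If $c$ carries $X_k$ to $X_j$, then $\pi_j\circ c$ has the same fibres as $\pi_k$. So the $G_0$-invariant relations $\pi_j\xi=\pi_j\eta$ and $\pi_k\xi=\pi_k\eta$ coincide on $U$. By Corollary \ref{cover}, $G_0$ moves any pair of points of $\Lambda$ into $U$, so they coincide everywhere. Thus $c\in E_j$. It fixes $\pi_j(U)$, which has non-empty interior.
\end{proof}

Call a subgroup $A\le G$ \emph{discontinuous} if there is an index $j$ such that
\begin{enumerate}
\item[(i)] $A\cap E_j$ acts topologically freely on $S_j$, and
\item[(ii)] for some finite index subgroup $A'$ of $A\cap G_0$, every non-empty open subset of $S_j$ contains an open set which is wandering for $A'$.
\end{enumerate}

\begin{proposition}\label{criterion}
Any finitely many discontinuous subgroups have a common partner.
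\end{proposition}

\begin{proof}
Let $A,A',j$ be as above. We claim that every non-empty open $U\subset\Lambda$ can be shrunk to a non-empty open set for which the sets $\pi_j(aU)$, $a\in A$, are pairwise disjoint.

Write $A=\bigsqcup_{c\in C}A'c$ with $C$ finite. By Lemma \ref{boxes}(a) and (ii), we can shrink $U$ so that each $\pi_j(cU)$ is contained in an open set $O_c$ which is wandering for $A'$. It remains to arrange, for $c\ne d$ in $C$, that $\pi_j(cU)$ misses $a'\pi_j(dU)$ for every $a'\in A'$. There is nothing to do unless $\pi_j(cU)$ meets $a_0O_d$ for some $a_0\in A'$. In that case shrink $U$ so that $\pi_j(cU)\subset a_0O_d$, which takes care of all $a'\ne a_0$. By Lemma \ref{agree} and (i), the maps $\pi_j\circ c$ and $\pi_j\circ a_0d$ differ at some point of $U$. Passing to a small neighbourhood of that point takes care of $a_0$, and proves the claim.

Apply the claim to each of the given subgroups in turn, to get one set $U$ that works for all of them. Choose an admissible box $K$ with $\partial\fk_k\subset\pi_k(U)$ for all $k$, pairwise apart admissible boxes $M,N,P\subset K$, and $g\in G_0$ linking $M$ to $N$.

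For one of the subgroups $A$, let $J$ be the $A$-orbit of its index $j$. The group $AG_0$ acts on $W=\bigsqcup_{k\in J}S_k$ through its action on the factors. For a box $B$, put $\widetilde B=\bigsqcup_{k\in J}\partial\fb_k$. Suppose that $a\in A$ and that $a\widetilde K$ meets $\widetilde K$ in $S_k$. If $b\in A$ carries $S_k$ to $S_j$, then $\pi_j(baU)$ meets $\pi_j(bU)$, so $a=1$. Hence Lemma \ref{pingpong} applies to $\widetilde K,\widetilde M,\widetilde N,\widetilde P$.
\end{proof}

\subsection{A subgroup without a partner}
We start from a lattice of Mozes \cite{Mo}; see also \cite[\S2.4]{BM}. For $p=5,17$, let $\Sigma_p$ be the set of integer quaternions of norm $p$ which are congruent to $1$ modulo $2$, taken up to scalars. It has $p+1$ elements and is closed under inversion. We use the following facts about $\Gamma=\langle\Sigma_5,\Sigma_{17}\rangle$.

The group $\Gamma$ is the fundamental group of a one-vertex square complex whose link is complete bipartite. The squares are given by one relation $ba=a'b'$ for each pair $(a,b)\in\Sigma_5\times\Sigma_{17}$, where $(a',b')\in\Sigma_5\times\Sigma_{17}$. The universal cover is the product of the Cayley trees of the free groups $\langle\Sigma_5\rangle$ and $\langle\Sigma_{17}\rangle$. On each tree $\Gamma$ acts through an embedding in $\mathrm{PGL}_2(\mathbb Q_p)$ whose closure contains $\mathrm{PSL}_2(\mathbb Q_p)$. So these two actions are faithful, and their vertex stabilizers are transitive on spheres.

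The cyclic permutation of the quaternions $i,j,k$ induces an automorphism $\sigma$ of $\Gamma$. It permutes $\Sigma_5$ and $\Sigma_{17}$ without fixed points, since neither $5$ nor $17$ has the form $x^2+3y^2$. We glue four copies of the square complex, much as in Wise's doubling construction \cite{Wi}, and twist one copy by $\sigma$ to make the result faithful.

\begin{proof}[Proof of Theorem \ref{example}]
Take letters $a_r$ and $b_s$, where $a\in\Sigma_5$, $b\in\Sigma_{17}$ and $r,s\in\{1,2\}$, with $(a_r)^{-1}=(a^{-1})_r$ and $(b_s)^{-1}=(b^{-1})_s$. Call the subscript the \emph{colour}. Define $G$ by imposing, for every relation $ba=a'b'$ as above,
\[b_s\,a_r=a'_r\,b'_s\quad\text{for }(r,s)\ne(2,2),\qquad b_2\,\sigma(a)_2=\sigma(a')_2\,b'_2 .\]
Since $\sigma$ is an automorphism, the last family of relations can also be written $\sigma^{-1}(b)_2\,a_2=a'_2\,\sigma^{-1}(b')_2$. So the two kinds of letter play symmetric roles.

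The corresponding square complex again has a complete bipartite link. Hence $G$ is torsion-free and acts freely on $T_1\times T_2$, transitively on vertices, where $T_1$ and $T_2$ are the Cayley trees of the free groups $F_a$ and $F_b$ on the $a$-letters and the $b$-letters. The stabilizers of the base vertices $o_1\in T_1$ and $o_2\in T_2$ are $F_b$ and $F_a$ respectively. Opposite sides of a square have the same colour, so $G$ preserves an edge colouring of each tree. Each of the four copies of the original complex is locally convex. It gives a copy of $\Gamma$ in $G$, acting in the original way on a product of monochromatic subtrees.

\smallskip\noindent\emph{Step 1: $F_b$ is transitive on the reduced $a$-words with a given sequence of colours.}
The image of a word $w$ under $v\in F_b$ is found by moving $v$ past $w$, one letter at a time. This preserves colours, prefixes and reducedness. Define maps on letters by
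\[\phi_1(a_1)=\phi_1(a_2)=\phi_2(a_1)=a,\qquad \phi_2(a_2)=\sigma^{-1}(a),\]
and apply them to words letter by letter. By the relations, $\phi_s$ converts the action of $b_s$ into the action of $b\in\Gamma$. A word is determined by its colours and its image under $\phi_s$. So transitivity on spheres in $\Gamma$ gives:
\begin{itemize}
\item[$(*)$] two words with the same colours, whose images under the same $\phi_s$ are both reduced, lie in one $F_b$-orbit.
\end{itemize}
Call a word \emph{good} if its images under $\phi_1$ and $\phi_2$ are reduced. Every sequence of colours is carried by a good word, since at each step at most two of six letters are forbidden. By induction on length, it is enough to show that for a good word $w$, the reduced words $wx$ with $x$ a letter of colour $r$ lie in one orbit. If $w$ is empty or ends in colour $r$, they are all good and $(*)$ applies. Otherwise, for each $s$, the word $\phi_s(wx)$ is reduced for five of the six letters $x$. The exceptional letters for $s=1$ and $s=2$ differ, because $\sigma$ has no fixed point. The two sets of five letters therefore overlap and cover all six, and $(*)$ completes the step.

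\smallskip\noindent\emph{Step 2: faithfulness and topological freeness.}
Let $R\le F_a$ be the kernel of the action on $T_2$. For $w\in R$ and $v\in F_b$, the equation $vw=(vwv^{-1})v$ shows that $v$ carries the vertex $w$ of $T_1$ to $vwv^{-1}\in R$. If $R\ne1$, then by Step 1 it contains two reduced words $wx$ and $wx'$, where $x\ne x'$ are letters of the same colour. So $x^{-1}x'\in R$. This is a non-trivial element of one of the copies of $\Gamma$, and these are faithful on $T_2$, a contradiction. By symmetry, $G$ is faithful on $T_1$ as well.

If a non-trivial element fixed a non-empty open subset of $\partial T_j$, then by Proposition \ref{skewer} three of its conjugates would have disjoint supports. They would generate $\Z^3$, which cannot act freely on a contractible $2$-complex.

\smallskip\noindent\emph{Step 3: the subgroup.}
Let $Y_j\subset T_j$ be the maximal subtree of colour $1$ containing $o_j$. Let $A\cong\Gamma$ be the stabilizer of $Y_1\times Y_2$. It is transitive on the vertices of this convex subcomplex, and inessential on both trees.

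Let $g\in G$. An element taking $(o_1,o_2)$ to $(go_1,o_2)$ takes $Y_1\times Y_2$ to $gY_1\times Y_2$. So the stabilizer $D$ of $gY_1\times Y_2$ is conjugate to $A$. We have $D=P'Q'$, where $P'=\Stab_D(go_1)$ and $Q'=\Stab_D(o_2)$ are free. By local finiteness,
\[P=\Stab_{P'}(o_1)\quad\text{and}\quad Q=\Stab_{Q'}(go_2)\]
have finite index in $P'$ and $Q'$. Thus finitely many sets of the form $x\langle P,Q\rangle y$ cover $D$. If finitely many cosets of subgroups cover a group, then one of the subgroups has finite index \cite{Ne}. So $\langle P,Q\rangle$ has finite index in $D$, and is one-ended.

On the other hand, colours are preserved, so $P$ stabilizes $Y_1\times Y_2$ and $Q$ stabilizes $gY_1\times gY_2$. That is, $P\le A$ and $Q\le gAg^{-1}$. If $g$ were a partner of $A$, then $\langle P,Q\rangle=P*Q$ would be a free group, a contradiction.
\end{proof}

\section{Property $P_{naive}$ and $C^*$-simplicity}

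In this section $G$ acts properly on $X$, and nothing else is assumed.

\subsection{Fixed points at infinity}
We first pass to a non-elementary action, at the cost of some properness. The tool is a theorem of Caprace \cite[Theorem B.1]{CFI}: the stabilizer of a point of the Roller compactification has a normal subgroup with virtually abelian quotient, all of whose finitely generated subgroups have bounded orbits. Genevois \cite{Ge} uses a similar splitting of the hyperplanes.

\begin{lemma}\label{reduce}
There are an action of $G$ on a complex $Z$ and a finite index normal subgroup $G_0$, preserving the factors of $Z$, such that
\begin{enumerate}
\item either $Z$ is a point or the action is essential and non-elementary;
\item every finitely generated subgroup of $[G_0,G_0]$ acts properly on $Z$.
\end{enumerate}
In particular, vertex stabilizers for $Z$ are locally finite in $[G_0,G_0]$ and amenable in $G$.
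\end{lemma}

\begin{proof}
We prove the following for arbitrary actions, by induction on $\dim X$. Some finite index subgroup $H\le G$ has an action on a complex $Z'$ which satisfies (1), and is such that any subgroup of a finitely generated subgroup of $[H,H]$ with bounded orbits in $Z'$ has bounded orbits in $X$.

If $G$ has bounded orbits, let $Z'$ be a point. If the action is non-elementary, let $Z'$ be its essential core, which embeds equivariantly as a convex subspace of $X$ \cite[Proposition 3.5]{CS}. Otherwise we may pass to a finite index subgroup and assume that $G$ fixes a point $\xi$ of the visual boundary. Let $X'$ be the complex dual to the hyperplanes which do not have $\xi$ in their boundary, and let $X''$ be dual to the remaining ones \cite[\S2.3]{CS}. The combinatorial metric of $X$ is the sum of the pullbacks of those of $X'$ and $X''$.

A ray to $\xi$ diverges from each hyperplane of the first kind, and all such rays end on the same side of it. These sides form an ultrafilter in $\overline{X'}$ fixed by $G$. By Caprace's theorem we may assume, after passing to a finite index subgroup, that finitely generated subgroups of $[G,G]$ have bounded orbits in $X'$.

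Pairwise crossing hyperplanes of the second kind have a common point, and the ray from that point to $\xi$ stays in all of them. This ray passes from one side of some further hyperplane to the other, and that hyperplane crosses them all. So $\dim X''<\dim X$, and the inductive hypothesis for $X''$ provides $H$ and $Z'$.

To deduce the lemma, take $H$ normal, and let $Z$ be the product of $[G:H]$ copies of $Z'$ with the induced action of $G$. Let $G_0$ consist of the elements of $H$ preserving every irreducible factor. Then (2) holds because subgroups with bounded orbits in $X$ are finite.
\end{proof}

If $Z$ is a point, then $G$ is amenable. Until the last subsection we assume that it is not, and apply the notation and results of Section \ref{reducible} to $Z=Z_1\times\cdots\times Z_m$.

\subsection{Finite subgroups}
Let $L_j$ be the kernel of the action of $E_j$ on $S_j$. It is normalized by $G_0$, so it has finitely many conjugates. Call $j$ \emph{rigid} if $E_j/L_j$ acts topologically freely on $S_j$. The next result says that the other indices can be ignored.

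\begin{proposition}\label{rigid}
The normal subgroup $L=\bigcap_{j\text{ rigid}}L_j$ of $G$ is amenable.
\end{proposition}

\begin{proof}
It suffices to show that $L\cap G_0$ acts trivially on $\Lambda$, for then it fixes a vertex of $Z$ by Lemma \ref{boundary}(b). Suppose that it does not. We use the familiar fact that if a homeomorphism $v\ne1$ is supported in $D$, and $uD\cap D=\emptyset$, then $[u,v]=uvu^{-1}v^{-1}$ is non-trivial and supported in $D\cup uD$.

\smallskip\noindent\emph{Step 1: if $k$ is not rigid, some $v\in G_0\setminus L_k$ fixes a non-empty open subset of $S_k$.}
By definition, some $v_0\in E_k\setminus L_k$ does so. Choose $u_0\in G_0$ and a halfspace $\fh$ of $Z_k$ with $u_0\fh\subset\fh^*$, and disjoint halfspaces $\fp,\fq\subset\fh$. By Proposition \ref{skewer}, after conjugating we may assume that $v_0$ is supported in $\partial\fp$. Then $v=[u_0,v_0]$ lies in $G_0\setminus L_k$ and fixes $\partial\fq$.

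\smallskip\noindent\emph{Step 2: for $0\le k\le m$, there are $u\in L\cap G_0$ acting non-trivially on $\Lambda$, and an admissible box $B$, such that $u$ fixes $\partial\fb_j$ for all $j\le k$.}
The case $k=0$ is our supposition. Let $u$ and $B$ work for $k-1$. By Lemmas \ref{boundary}(c) and \ref{boxes}(c), we can shrink $B$ so that either $u$ fixes $\partial\fb_k$, and we are done, or $u\fb_k\cap\fb_k=\emptyset$. In the second case $u\notin L_k$, so $k$ is not rigid. Take $v$ from Step 1. By the same lemmas, there is an admissible box $C$ such that $v$ fixes $\partial\fc_k$ and, for each $j$, either $v$ fixes $\partial\fc_j$ or $v\fc_j\cap\fc_j=\emptyset$.

Choose admissible boxes $N,P\subset B$ which are apart, and let $g$ link $C$ to $N$. Put $w=gvg^{-1}$ and $u'=[u,w]\in L\cap G_0$. On $S_k$, the element $w$ is non-trivial and supported in $\partial\fn_k$. So $u'$ is non-trivial on $S_k$ and fixes $\partial\fp_k$. For $j<k$ we have $g^{-1}\fp_j\subset\fc_j$, so $w^{-1}$ either fixes $\partial\fp_j$ or maps it into $\partial\fn_j$. Since $u$ fixes both of these sets, $u'$ fixes $\partial\fp_j$. Thus $u'$ and $P$ work for $k$.

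\smallskip\noindent\emph{Step 3.}
Take $u$ and $B$ for $k=m$, and pairwise apart admissible boxes $M,N,M',N',P\subset B$. Let $f$ link $M$ to $N$, let $f'$ link $M'$ to $N'$, and put $g=[f,f']$. For $i\ne0$, the element $g^i$ is a non-empty reduced word in $f,f'$, so it maps $\fb_j^*$ into $\fm_j\cup\fn_j\cup\fm_j'\cup\fn_j'$. The sets $g^i\fb_j^*$, $i\in\Z$, are therefore pairwise disjoint and miss $\fp_j$.

It follows that the elements $u_i=g^iug^{-i}$ are distinct and fix every $\partial\fp_j$. By Lemma \ref{boundary}(b), they fix a common vertex of $Z$. So do the infinitely many elements $u_iu^{-1}=g^i(ugu^{-1})^{-i}$. These lie in the finitely generated subgroup $\langle g,ugu^{-1}\rangle$ of $[G_0,G_0]$, contradicting Lemma \ref{reduce}.
\end{proof}

\subsection{Elements of infinite order}
An element of infinite order may have a fixed vertex in $Z$. This is the source of condition (b).

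\begin{proposition}\label{infinite}
Let $a\in G$ have infinite order. If $\langle a\rangle$ is not discontinuous, then there is an admissible box in which every vertex has a finite $\langle a\rangle$-orbit.
\end{proposition}

\begin{proof}
For an infinite cyclic group, (ii) implies (i) in the definition of discontinuity, since every non-trivial element has a non-trivial power in $A'$. So (ii) fails for every $j$. We may replace $a$ by a power, and assume that $a\in G_0$.

Suppose that $a$ has unbounded orbits in $Z_j$. Then $\langle a\rangle$ acts freely on the vertices of $Z_j$, hence topologically freely on $S_j$. It also has an axis \cite{Br}. A geodesic line enters at most two of three pairwise disjoint halfspaces, so an orbit of $\langle a\rangle$ misses any halfspace deep enough inside the third. Proposition \ref{wander} now gives (ii), a contradiction. So, after passing to a power, $a$ fixes a vertex $z=(z_j)$.

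Call a non-empty open subset of $S_j$ \emph{recurrent} if it contains no open set which is wandering for $\langle a\rangle$. Each $S_j$ contains a recurrent set. Call a halfspace $\fb$ of $Z_j$ \emph{periodic} if $z_j\notin\fb$ and every halfspace inside $\fb$ has a finite $\langle a\rangle$-orbit.

\smallskip\noindent\emph{Step 1: if $z_j\notin\fb$ and $\partial\fb$ is recurrent, then $\fb$ is periodic.}
Suppose that $\fh\subset\fb$ has an infinite orbit. The halfspaces $a^n\fh$ miss $z_j$, and no two are nested because $a$ has bounded orbits. So any two of them that intersect have crossing hyperplanes, and at most $\dim Z$ of them have a common point. Choose $I\subset\Z$ of maximal size such that $0\in I$ and $O=\bigcap_{n\in I}a^n\partial\fh\ne\emptyset$. For $l\ne0$ the set $I\cup(I+l)$ is larger than $I$, so $a^lO\cap O=\emptyset$. This contradicts recurrence.

\smallskip\noindent\emph{Step 2: some admissible box has all its sides periodic.}
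Suppose that periodic halfspaces $\fb_j$ of $Z_j$ have been chosen for $j<k$ so that $V=\Lambda\cap\bigcap_{j<k}\fb_j$ is non-empty. By Step 1, we can continue provided that $\pi_k(V)$ contains a recurrent set. This is clear if $\pi_k(V)=S_k$. Otherwise the compact set $\pi_k(V)$ misses a halfspace $\ff$ of $Z_k$, and we show that its interior, which is non-empty, is recurrent.

Let $O\subset\pi_k(V)$ be open and non-empty. By Lemma \ref{boxes}, there are admissible boxes $M,M',N$, with $M$ and $M'$ apart, such that
\[\fm_k\subset\ff,\qquad M'\cap\Lambda\subset V,\qquad N\cap\Lambda\subset V,\qquad\partial\fn_k\subset O.\]
Let $g$ link $M$ to $N$. Then $\pi_k(gV)\subset O$. Also $gV$ meets $V$, because $gM'\subset N$. So there is an admissible box $C$ with $\fc_j\subset\fb_j\cap g\fb_j$ for $j<k$. Some $a^n$ with $n\ge1$ preserves these $k-1$ sides. It therefore preserves the non-empty set $\Lambda\cap\bigcap_{j<k}\fc_j\subset gV$, whose image in $S_k$ is contained in $O$. Thus $O$ is not wandering.

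\smallskip\noindent\emph{Step 3.}
Shrink this box $B$ to an admissible box $K$ with each $\fk_j$ strongly separated from $\fb_j$. Let $x$ be a vertex of $\fk_j$, and consider a hyperplane separating $z_j$ from $x$. If it is dual to an edge of $\fk_j$, then it lies in $\fb_j$ and has a finite orbit. If not, it is one of the finitely many hyperplanes separating $z_j$ from $\fk_j$, and these are permuted by a power of $a$ that preserves $\fk_j$. Hence some power of $a$ preserves every hyperplane separating $z_j$ from $x$, and so fixes $x$.
\end{proof}

\subsection{Proofs of the applications}

\begin{proof}[Proof of Theorem \ref{naive}]
We start with necessity. If $g$ is a partner of an infinite cyclic group $\langle a\rangle$, then $\langle a^k,ga^kg^{-1}\rangle$ is free of rank two. So $P_{naive}$ implies (b). Next let $g$ be a partner of a finite group $A$, and let $H_1,\ldots,H_r$ be subgroups with finitely many conjugates which meet $A$ non-trivially. Choose a non-abelian free subgroup $\Phi$ of finite index in $A*\langle g\rangle$ which normalizes every $H_i$. A non-trivial element of $A$ has infinitely many $\Phi$-conjugates, so each $H_i\cap\Phi$ is a non-trivial normal subgroup of $\Phi$. A finite intersection of such subgroups is a non-abelian free group. Hence $A$ is not obstructed.

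Now consider sufficiency. If $G$ is amenable, then every non-trivial finite subgroup is obstructed and every element of infinite order violates (b), so there is nothing to prove. We may therefore assume that $Z$ is not a point. By Proposition \ref{criterion}, it is enough to show that the subgroups in question are discontinuous.

Let $A$ be finite and not obstructed. By Proposition \ref{rigid}, $A\cap L_j=1$ for some rigid $j$. So $A$ is discontinuous, with $A'=1$.

Let $a$ have infinite order and suppose that $\langle a\rangle$ is not discontinuous. Take the box $B$ of Proposition \ref{infinite} and the elements $g_l$ of Corollary \ref{cover}. Let $F$ consist of the elements $a_l=g_lag_l^{-1}$, and fix a vertex $z$. For any $g\in G$, the vertices $z$ and $g^{-1}z$ lie in a common $g_lB$, so both are fixed by some $a_l^k$ with $k\ge1$. Then $\langle a_l^k,ga_l^kg^{-1}\rangle$ fixes $z$ and is amenable. Thus (b) fails.
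\end{proof}

\begin{proof}[Proof of Corollary \ref{fg}]
If $\langle a\rangle\ne1$ has a partner, then the normal closure of $a$ is non-amenable. Together with Theorem \ref{naive}, this gives necessity. For sufficiency, by the preceding proof, it is enough to show that if some infinite cyclic subgroup $\langle a\rangle$ is not discontinuous, then the amenable radical is non-trivial.

Take $B$ and $g_l$ as above. After passing to a power, $a$ lies in $G_0$ and fixes a vertex $z$. The stabilizer of $z$ in $[G_0,G_0]$ is locally finite, hence finite. If $g\in G_0$ and $gz\in B$, then $g^{-1}a^nga^{-n}$ lies in this stabilizer for infinitely many $n$. Two of these elements coincide, so $g$ commutes with a non-trivial power of $a$.

The elements of $G_0$ with this last property form a subgroup $C$, and $G_0=\bigcup_l g_lC$. So $C$ has finite index and is finitely generated. A single non-trivial power of $a$ is then central in $C$, and has a finite conjugacy class in $G$. The elements with finite conjugacy class form an amenable normal subgroup, which completes the proof.
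\end{proof}

\begin{proof}[Proof of Corollary \ref{cstar}]
It is well known that $C^*$-simple groups have trivial amenable radical. Conversely, let $G\ne1$ have trivial amenable radical, so that $Z$ is not a point. By the theorem of Kalantar and Kennedy \cite{KK}, it suffices to show that the minimal action of $G$ on $\Lambda$ is topologically free and strongly proximal.

By Lemma \ref{agree}, an element fixing a non-empty open subset of $\Lambda$ lies in $L_j$ for every rigid $j$. It is trivial by Proposition \ref{rigid}.

Let $\mu$ be a probability measure on $\Lambda$ and let $N$ be an admissible box. Among $r$ pairwise apart admissible boxes there is one, $M$, with $\sum_j\mu(\fm_j)\le m/r$. If $g$ links $M$ to $N$, then $g\mu(N)\ge1-m/r$. Consequently, for any finite clopen partition of $\Lambda$, some translate of $\mu$ gives one piece a mass as close to $1$ as we like. By compactness, the closure of $G\mu$ contains a measure taking only the values $0$ and $1$ on clopen sets. Such a measure is a point mass, so the action is strongly proximal.
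\end{proof}

\end{document}
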